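\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[No forbidden finite groups]{No forbidden finite groups for positively curved Alexandrov spaces}
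\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of deciding which finite groups are fundamental groups in positive curvature goes back to a 1965 question of Chern. We solve it for Alexandrov spaces: every finite group occurs. More generally, every homotopy type with finite homotopy groups is realized, up to any prescribed degree, by a quotient of a round sphere by a finite group. The examples are built from wreath product actions of the kind recently used by Nienhaus and Wulle. They also answer a question of Bailey, Cameron, Giudici and Royle on derangements.
\end{abstract}
\maketitle

\section{Introduction}
A first test of how well a curvature condition is understood is whether we can say \textit{which fundamental groups it allows}. For positive sectional curvature, the only known restriction that makes no reference to the dimension is also the oldest:

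\begin{theorem*}[Bonnet--Myers]
A closed Riemannian manifold with positive sectional curvature has finite fundamental group.
\end{theorem*}

In 1965 Chern proposed a second one, modelled on spherical space forms: abelian subgroups of the fundamental group should be cyclic. Shankar \cite{Sha98} disproved this by realizing all finite subgroups of $\mathrm{SO}(3)$, and further examples, among them $\Z_3^2$, followed \cite{Baz99,GS00,GSZ06}. The list has stayed short. As far as we know, it does not contain $\Z_p^2$ for any prime $p\ge5$ (cf.\ \cite{Zil07}), and yet no finite group has been excluded. What remains of Chern's question is therefore:

\begin{problem*}
Which finite groups are fundamental groups of positively curved spaces?
\end{problem*}

This can be asked for singular spaces as well. For orbifold fundamental groups the answer is immediate, because the group need not act freely and any faithful representation gives an example; see the remarks in \cite{NW26b}. For Alexandrov spaces with $\Curv\ge1$ the problem keeps its content. The fundamental group is still finite \cite{BGP92}, and it has to act \textit{freely} on a positively curved space. Here we give the complete answer:

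\begin{thmA}
Every finite group is the fundamental group of a compact finite-dimensional Alexandrov space with $\Curv\ge1$ and empty boundary.
\end{thmA}

Our examples are \textit{sphere quotients}, by which we mean spaces $\Sph(V)/G$, where $\Sph(V)$ is the unit sphere in a unitary representation of a finite group $G$. Much more than their fundamental group can be prescribed. Recall that two connected CW-complexes have the same \textit{$k$-type} if their $k$-th Postnikov sections are homotopy equivalent.

\begin{thmB}
Let $Y$ be a connected CW-complex and $k\ge1$. There is a sphere quotient of dimension greater than $k$ with the $k$-type of $Y$ if and only if $\pi_1(Y),\dots,\pi_k(Y)$ are finite. In this case it can be chosen to be smooth of constant curvature $1$ outside a set of arbitrarily high codimension.
\end{thmB}

For instance, every finite group acts freely and isometrically on a $k$-connected Alexandrov space with $\Curv\ge1$. Taking for $Y$ a wedge of Moore spaces, any finite abelian groups occur as $H_2,\dots,H_k$ of a simply connected one.

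The use of sphere quotients is suggested by the counterexamples of Nienhaus and Wulle \cite{NW26a} to the dual Connectedness Lemma. They let a wreath product act on the sphere in a sum of blocks, and identify the part of the quotient where no block vanishes by retracting it to a quotient of a product. In their case the result is $\C\mathbb P^m$, a finite-dimensional approximation to a classifying space. Both steps have counterparts here. Subgroups of iterated wreath products provide the free actions needed for Theorem A. The sets where prescribed blocks do not vanish then approximate classifying spaces of finite groups, and we arrange for these pieces to assemble to $Y$.

The fundamental group of a sphere quotient is $G/R(G)$, where $R(G)$ is generated by the elements with eigenvalue $1$. Such quotients have been studied in group theory since the 1960s, as generalized Frobenius complements or Frobenius--Wielandt complements \cite{LP66,Esp88}. They have a counterpart for a finite transitive permutation group $P$, namely $P/D(P)$, where $D(P)$ is generated by the derangements, i.e.\ the elements without fixed points. Bailey, Cameron, Giudici and Royle asked which groups arise in this way \cite[Question 1.2]{BCGR21}. Beyond Frobenius complements they realized $\Z_2^2$, $A_4$, $A_5$ and a family of dihedral groups. Carried out over a finite field, our construction answers their question:

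\begin{thmC}
Every finite group is isomorphic to $P/D(P)$ for a finite transitive permutation group $P$. One may take $P$ primitive of affine type.
\end{thmC}

The strongest earlier result known to us is due to Scoppola \cite{Sco91}, who showed that there is no restriction on the $p$-groups appearing as Frobenius--Wielandt complements; see \cite{BCGS25} for a recent survey. For elementary abelian quotients there are related constructions of Wall \cite{Wal75} and Malestein--Putman \cite{MP19}. These works already yield sphere quotients with fundamental group $\Z_p^r$, although we have not seen this consequence recorded. The new points are the passage to all finite groups and the realization of higher homotopy types, and our proofs do not use the results on $p$-groups. Theorem B may be compared with the theorems of Kan--Thurston \cite{KT76} and Leary--Nucinkis \cite{LN01}, where infinite groups are allowed.

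Section \ref{prelim} collects what we need about free actions, wreath products and homotopy colimits. Section \ref{sec:examples} contains the constructions, first for fundamental groups, then for higher homotopy types, and finally for permutation groups.

We stress that the examples are singular in general, and that the Problem remains open for manifolds. What Theorem B says about that case is that an argument excluding some finite group must break down in the presence of orbifold singularities, however high their codimension.

\subsection*{AI disclosure}
This note, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{prelim}

Representations are finite-dimensional and need not be faithful. Complex ones are given an invariant Hermitian metric. If $\dim_\C V\ge2$, then $\Sph(V)/G$ is a compact Alexandrov space with $\Curv\ge1$ \cite{BGP92}. Its boundary is empty, since fixed subspaces have even real codimension. It is also a finite CW-complex, and Armstrong's theorem \cite{Arm68} states that
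\begin{equation}\label{armstrong}
\pi_1(\Sph(V)/G)\cong G/R(G),\qquad R(G)=\langle g\in G \mid gv=v\text{ for some }v\ne0\rangle .
\end{equation}
We use the notation $R(G)$ over any field.

\begin{Def*}
A \textit{model} of a finite group $\Gamma$ over a field $\F$ is a triple $(G,\phi,V)$, consisting of a finite group $G$, a surjective homomorphism $\phi\colon G\to\Gamma$ and a representation $V\neq0$ of $G$ over $\F$, such that $\phi(g)=1$ whenever $g$ fixes a nonzero vector.
\end{Def*}

A model of $\Gamma$ gives a model of every quotient of $\Gamma$. If $\F=\C$ and $K=\ker\phi$, then $\Gamma$ acts freely and isometrically on $\Sph(V)/K$. Indeed, if $gv=\kappa v$ with $\kappa\in K$, then $\kappa^{-1}g$ fixes $v$, so $\phi(g)=1$. Milnor's join construction improves the connectivity of this space:

\begin{lemma}\label{lem:join}
Let $(G,\phi,V)$ be a model of $\Gamma$ with $K=\ker\phi$, and let $m\ge2$. Then
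\[G^{(m)}=\{(g_1,\dots,g_m)\in G^m\mid \phi(g_1)=\dots=\phi(g_m)\},\]
acting on $V^m$, is a model of $\Gamma$ with kernel $K^m=R(G^{(m)})$. If $\F=\C$, then $\Sph(V^m)/K^m$ is $(m-2)$-connected.
\end{lemma}
\begin{proof}
If $(g_1,\dots,g_m)$ fixes a vector whose $i$-th block is nonzero, then $\phi(g_i)=1$. So we have a model, and $R(G^{(m)})\subset K^m$. Equality holds because each factor of $K^m$ fixes the other blocks. Finally, $\Sph(V^m)/K^m$ is the join of $m$ copies of $\Sph(V)/K$, and a join of $m$ nonempty spaces is $(m-2)$-connected \cite{Mil56}.
\end{proof}

If a group $\Lambda$ acts on $V$, then $\Lambda\wr S_m=\Lambda^m\rtimes S_m$ acts on $V^m$, an element $h=(\lambda_1,\dots,\lambda_m;\sigma)$ acting by $(hx)_i=\lambda_ix_{\sigma^{-1}(i)}$. If $i$ lies in a cycle of $\sigma$ of length $d$, we call the $i$-th entry of $h^d$,
\[c_i(h)=\lambda_i\lambda_{\sigma^{-1}(i)}\cdots\lambda_{\sigma^{-(d-1)}(i)},\]
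a \textit{cycle product} of $h$. Since $(h^dx)_i=c_i(h)x_i$, we have
\begin{equation}\label{cycle}
hx=x\quad\Longrightarrow\quad c_i(h)x_i=x_i\ \text{ for all } i.
\end{equation}
We also need the classical monomial embedding. Let $\Lambda\subset\Gamma$ be a subgroup with left coset representatives $t_1=1,t_2,\dots,t_m$. The equations $\gamma t_i=t_{\sigma(i)}\lambda_{\sigma(i)}$ define an injective homomorphism
\[\mu_\Lambda\colon\Gamma\to\Lambda\wr S_m,\qquad \gamma\mapsto(\lambda_1,\dots,\lambda_m;\sigma).\]
The cycle of $\sigma$ through $i$ has as its length the least $d\geq 1$ with $t_i^{-1}\gamma^dt_i\in\Lambda$, and $c_i(\mu_\Lambda(\gamma))=t_i^{-1}\gamma^dt_i$. In other words,
\begin{equation}\label{monomial}
c_i(\mu_\Lambda(\gamma))\ \text{ generates }\ \langle t_i^{-1}\gamma t_i\rangle\cap\Lambda .
\end{equation}

The rest of this section is needed only for Theorem B. We pass freely between simplicial sets and their realizations, write $\simeq$ for a chain of weak equivalences, and refer to \cite{GJ99} for background. A map is \textit{$r$-connected} if all its homotopy fibres are nonempty and $(r-1)$-connected. The symbol $\hocolim_I$ denotes a homotopy colimit over the nonempty subsets $I\subset\{1,\dots,s\}$, with a map from the $I'$-term to the $I$-term whenever $I\subset I'$. We use three standard facts.
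\begin{enumerate}
\item[(H1)] Homotopy colimits, and in particular realizations of bisimplicial sets, commute with each other and preserve weak equivalences \cite[Chapter XII]{BK72}. They also preserve $r$-connected maps \cite[Lemma 2.4]{ERW19}.
\item[(H2)] If $X$ is covered by open sets, or by subcomplexes, $U_1,\dots,U_s$, then $\hocolim_I\bigcap_{i\in I}U_i\simeq X$; see \cite[Section 4.G]{Hat02}.
\item[(H3)] Let $Q\to T$ be a surjection of simplicial sets and $Q^{[m]}$ the fibre product of $m+1$ copies of $Q$ over $T$. Then $|Q^{[\bullet]}|\to T$ is a weak equivalence. For sets this holds because $Q^{[\bullet]}$ is the nerve of an equivalence relation, and the general case follows degreewise by (H1).
\end{enumerate}

The classifying space $B\cG$ of a simplicial group $\cG$ is the realization of its nerve $[m]\mapsto\cG^m$. Simplicial groups are Kan complexes, and $\pi_i(\cG)=\pi_{i+1}(B\cG)$.

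\begin{Th}[Ellis \cite{Ell97}]\label{ellis}
Let $Y$ be a connected CW-complex with finitely many nontrivial homotopy groups, all of them finite. Then $Y\simeq B\cG$ for a simplicial group $\cG$ which is finite in each degree.
\end{Th}

\section{Examples}\label{sec:examples}
\subsection{Fundamental groups}
We show that every finite group has a model. Until Proposition \ref{prop:model}, all models are over one fixed field. New models are obtained from old ones by a single operation:

\begin{lemma}\label{lem:wreath}
Suppose $\Lambda$ has a model. Let $H\subset\Lambda\wr S_m$ be a subgroup and $\psi\colon H\to\Gamma$ a surjective homomorphism. Assume that all cycle products of $h$ are nontrivial whenever $\psi(h)\ne1$. Then $\Gamma$ has a model.
\end{lemma}
\begin{proof}
Let $(G,\phi,V)$ be a model of $\Lambda$ and $\hat H$ the preimage of $H$ in $G\wr S_m$. It acts on $V^m$ and surjects onto $\Gamma$. Suppose $\hat h\in\hat H$, with image $h\in H$, fixes a vector $x$ with $x_i\ne0$. By \eqref{cycle}, $c_i(\hat h)$ fixes $x_i$. Hence $c_i(h)=\phi(c_i(\hat h))=1$, and so $\psi(h)=1$.
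\end{proof}

We apply this twice, once to raise the orders of elements and once to trade order for rank.

\begin{lemma}\label{lem:order}
Let $\Lambda$ be a subgroup of a finite group $\Gamma$ containing all elements of prime order. If $\Lambda$ has a model, then so does $\Gamma$.
\end{lemma}
\begin{proof}
Every nontrivial cyclic subgroup of $\Gamma$ meets $\Lambda$ nontrivially. By \eqref{monomial}, Lemma \ref{lem:wreath} applies to $H=\mu_\Lambda(\Gamma)$ and $\psi=\mu_\Lambda^{-1}$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $p$ be a prime and $A$ a finite abelian group. If $\Z_{p^2}\times A$ has a model, then so does $\Z_p\times\Z_p\times A$.
\end{lemma}
\begin{proof}
Let $\tau\in S_p$ be a $p$-cycle. Let $H\subset(\Z_{p^2}\times A)\wr S_p$ consist of the elements
\[h=\big((z_1,a),\dots,(z_p,a);\tau^v\big),\qquad z_i\in\Z_{p^2},\ a\in A,\ v\in\Z_p,\]
such that all $z_i$ have the same image $u\in\Z_p$ and
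\[z_1+\dots+z_p=pv\quad\text{in }\Z_{p^2}.\]
These conditions are additive and invariant under permuting the entries. Hence $H$ is a subgroup and $\psi(h)=(u,v,a)$ is a homomorphism. It is surjective: given $(u,v,a)$, choose a lift $z\in\Z_{p^2}$ of $u$ and put $z_2=\dots=z_p=z$ and $z_1=pv-(p-1)z$.

Suppose $\psi(h)\neq0$. If $v\ne0$, then $\tau^v$ is a $p$-cycle and every cycle product equals $(pv,pa)\ne0$. If $v=0$, the cycle products are the entries $(z_i,a)$, which are nonzero because they reduce to $(u,a)\ne0$. Now apply Lemma \ref{lem:wreath}.
\end{proof}

For a general group, we first move all elements of prime order into an abelian subgroup.

\begin{lemma}\label{lem:extension}
For every finite group $\Gamma$ there is an extension of finite groups
\[1\to A\to\tilde\Gamma\to\Gamma\to1\]
such that $A$ contains all elements of prime order of $\tilde\Gamma$, and $A\cong\prod_p\Z_p^{r_p}$, where $p$ runs over the prime divisors of $|\Gamma|$ and all $r_p\ge1$.
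\end{lemma}
\begin{proof}
Let $C\subset\Gamma$ be a subgroup of prime order $p$ and index $m$. A surjection $\Z_{p^2}\to C$ induces a surjection $q_C\colon\Z_{p^2}\wr S_m\to C\wr S_m$ with kernel $\Z_p^m$. With $C$ running over all subgroups of prime order, set
\[\tilde\Gamma=\{(\gamma,(w_C)_C)\mid \gamma\in\Gamma,\ q_C(w_C)=\mu_C(\gamma)\text{ for all }C\}.\]
This group surjects onto $\Gamma$, and the kernel $A=\prod_C\ker q_C$ has the stated form.

Suppose $(\gamma,(w_C)_C)$ has prime order $p$ and $\gamma\ne1$. Then $C=\langle\gamma\rangle$ has order $p$. Since $t_1=1$, the permutation underlying $\mu_C(\gamma)$ fixes the index $1$, and the first entry of $\mu_C(\gamma)$ is $\gamma$. So the first entry of $w_C$ generates $\Z_{p^2}$, and the first entry of $w_C^p$ is nonzero. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:model}
Let $\Gamma$ be a finite group and $n$ the product of the distinct primes dividing $|\Gamma|$. Then $\Gamma$ has a model over every field $\F$ containing a root of unity of order $n$.
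\end{Prop}
\begin{proof}
The action of $\Z_n$ on $\F$ by roots of unity is a model of $\Z_n$. Next, suppose a finite abelian group $\Z_p\times A'$ has a model. It is isomorphic to the subgroup $p\Z_{p^2}\times A'$ of $\Z_{p^2}\times A'$, which contains all elements of prime order. So $\Z_{p^2}\times A'$ has a model by Lemma \ref{lem:order}, and $\Z_p^2\times A'$ has one by Lemma \ref{lem:rank}. Starting from $\Z_n$ and repeating this step, we obtain a model of the group $A$ in Lemma \ref{lem:extension}. Lemma \ref{lem:order} now gives a model of $\tilde\Gamma$, and hence of its quotient $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(G,\phi,V)$ be a complex model of $\Gamma$. By Lemma \ref{lem:join} and \eqref{armstrong}, the sphere quotient $\Sph(V^2)/G^{(2)}$ has fundamental group $\Gamma$.
\end{proof}

\begin{Ex}
The first step of the induction already gives the groups in Chern's question. Let $p$ be an odd prime, let $\Z_{p^2}$ act on $\C$ by roots of unity, and let $H\subset\Z_{p^2}\wr S_p\subset\mathrm U(p)$ be the group from Lemma \ref{lem:rank} with $A=0$. The kernel of $\psi$ is generated by the diagonal matrices with one entry $e^{2\pi i/p}$, one entry $e^{-2\pi i/p}$ and $p-2$ entries $1$. Hence $R(H)=\ker\psi$ and
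\[\pi_1(\Sph^{2p-1}/H)\cong\Z_p\times\Z_p .\]
\end{Ex}

\subsection{Higher homotopy types}
We now use several models at once, each in its own block. Given normal subgroups $N_1,\dots,N_s$ of a group $\Pi$, write $\Pi_I=\Pi/\bigcap_{i\in I}N_i$.

\begin{Prop}\label{prop:blocks}
Let $N_1,\dots,N_s$ be normal subgroups of a finite group $\Pi$, and let $r,c\ge2$. There is a sphere quotient $X$ with an $r$-connected map
\[X\to\hocolim_I B\Pi_I,\]
such that $\dim X\ge c$ and the singular set of $X$ has codimension at least $c$.
\end{Prop}
\begin{proof}
For each $i$, take a complex model of $\Pi/N_i$, replace its representation by the sum of $c$ copies, and apply Lemma \ref{lem:join} with $m=r+1$. This gives models $(G_i,\phi_i,V_i)$, with kernels $K_i$, such that $X_i=\Sph(V_i)/K_i$ is $(r-1)$-connected. The group
\[G=\{(\gamma,g_1,\dots,g_s)\in\Pi\times G_1\times\dots\times G_s\mid\phi_i(g_i)=\gamma N_i\text{ for all }i\}\]
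surjects onto $\Pi$ with kernel $K_1\times\dots\times K_s$, and acts on $V=V_1\oplus\dots\oplus V_s$. Set $X=\Sph(V)/G$. By construction $V$ is a sum of $c$ copies of one representation of $G$. So $\dim_\C V\geq c$, and every proper fixed subspace has complex codimension at least $c$. This gives the claims on the dimension and the singular set.

Cover $X$ by the open sets $U_i=\{[x]\mid x_i\ne0\}$, and put $U_I=\bigcap_{i\in I}U_i$ and $X_I=\prod_{i\in I}X_i$. We identify $U_I$ by equalizing the norms of the blocks, as in \cite{NW26a}. For $x\in\Sph(V)$ over $U_I$, let $\rho(x)$ have $i$-th block $|I|^{-1/2}x_i/\|x_i\|$ for $i\in I$, and all other blocks zero. After normalization, $(1-t)x+t\rho(x)$ is a $G$-equivariant deformation retraction of the preimage of $U_I$ onto a copy of $\prod_{i\in I}\Sph(V_i)$. Therefore
\[U_I\to X_I/\Pi_I,\qquad [x]\mapsto\big[(x_i/\|x_i\|)_{i\in I}\big]\]
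is a homotopy equivalence. It is natural in $I$, with respect to inclusions on the left and projections on the right.

Since $\Pi/N_i$ acts freely on $X_i$, the group $\Pi_I$ acts freely on $X_I$. Using the functorial universal bundle $E\Pi_I\to B\Pi_I$, we get fibre bundles
\[X_I/\Pi_I\longleftarrow(X_I\times E\Pi_I)/\Pi_I\longrightarrow B\Pi_I,\]
again natural in $I$. The first has contractible fibre, and the second has the $(r-1)$-connected fibre $X_I$. By (H2) and (H1),
\[X\simeq\hocolim_IU_I\simeq\hocolim_I\,(X_I\times E\Pi_I)/\Pi_I\longrightarrow\hocolim_IB\Pi_I,\]
and the last map is $r$-connected. As $X$ is a CW-complex, this chain is represented by a map defined on $X$.
\end{proof}

It remains to see that these homotopy colimits exhaust all finite $k$-types. Fix $k\ge1$ and put $r=k+1$. Let $\Delta$ be the standard simplex with $r(k+2)+1$ vertices, and let $\Delta_1,\dots,\Delta_s$ be all the faces obtained by omitting exactly $r$ vertices. Set $L_I=\bigcup_{i\in I}\Delta_i$. We need two properties of these complexes.
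\begin{enumerate}
\item[(a)] Given at most $r$ nonempty faces of $\Delta$, some $\Delta_i$ contains none of them.
\item[(b)] Every $L_I$ is $k$-connected.
\end{enumerate}
For (a), omit a vertex of each of the given faces. For (b), note that nonempty intersections of the $\Delta_i$ are simplices, so $L_I$ is homotopy equivalent to the nerve of its cover by the $\Delta_i$, $i\in I$. Any $k+2$ of these faces share a vertex. Hence the nerve contains the $(k+1)$-skeleton of the simplex on $I$, and is $k$-connected.

Call a Kan complex $T$ \textit{$j$-truncated} if its homotopy groups vanish above degree $j$ at all base points. Let $\Map(L,T)$ be the simplicial mapping space, with vertex set $\Hom(L,T)$. If $T$ is $k$-truncated, then by (b) and obstruction theory the inclusion of the constant maps is a weak equivalence
\begin{equation}\label{constant}
T\xrightarrow{\ \simeq\ }\Map(L,T)\qquad\text{for }L=L_I\text{ and for }L=\Delta .
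\end{equation}
Regarding $\Hom(L_I,T)$ as a discrete space, we define
\[\cH(T)=\hocolim_I\Hom(L_I,T),\qquad \cM(T)=\hocolim_I\Map(L_I,T).\]
The indexing poset is contractible, so \eqref{constant} gives $\cM(T)\simeq T$, naturally in $T$. The point of the construction is that in low degrees the vertices alone suffice:

\begin{lemma}\label{lem:discrete}
If $T$ is a $k$-truncated Kan complex, then the natural map $\cH(T)\to\cM(T)$ is $r$-connected.
\end{lemma}
\begin{proof}
First let $T$ be contractible. We have to show that $\cH(T)$ is $(r-1)$-connected. For a nonempty face $\sigma$ of $\Delta$ put $T_\sigma=\Hom(\sigma,T)$, and for a subcomplex $L\subset\Delta$ put
\[\Phi(L)=\prod_{\sigma\subset L}T_\sigma .\]
We claim that the inclusion $\Hom(L,T)\subset\Phi(L)$ has a retraction which is natural in $L$. Since $T$ is a contractible Kan complex, we can fix an extension to $\sigma$ of every map $\partial\sigma\to T$. Given $(x_\sigma)\in\Phi(L)$, define $y\colon L\to T$ by induction over the skeleta. If $x_\sigma$ extends $y|_{\partial\sigma}$, let $y|_\sigma=x_\sigma$. Otherwise let $y|_\sigma$ be the fixed extension of $y|_{\partial\sigma}$. This rule commutes with restriction to subcomplexes and is the identity on $\Hom(L,T)$. So $\cH(T)$ is a retract of $\hocolim_I\Phi(L_I)$, and it is enough to treat the latter.

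Choose a tree $C_\sigma$ with vertex set $T_\sigma$. Inside the contractible cube complex $C=\prod_{\sigma\subset\Delta}C_\sigma$ consider the subcomplexes
\[Z_I=\prod_{\sigma\subset L_I}T_\sigma\times\prod_{\sigma\not\subset L_I}C_\sigma .\]
Then $Z_I=\bigcap_{i\in I}Z_{\{i\}}$, and the projections $Z_I\to\Phi(L_I)$ are homotopy equivalences, natural in $I$. By (H1) and (H2),
\[\hocolim_I\Phi(L_I)\simeq Z_{\{1\}}\cup\dots\cup Z_{\{s\}} .\]
A cube of $C$ of dimension at most $r$ has an edge in at most $r$ of the factors, and a vertex in all others. By (a) it lies in some $Z_{\{i\}}$. The union therefore contains the $r$-skeleton of $C$, and is $(r-1)$-connected.

We now prove the lemma for $j$-truncated $T$ by induction on $j\le k$. If $j=0$, then $T$ is a disjoint union of contractible Kan complexes. Both $\cH$ and $\cM$ preserve disjoint unions, since the $L_I$ are connected, so this case follows from the above.

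Let $j\ge1$. Choose a vertex in each component of $T$, and let $Q\to T$ be the disjoint union of the corresponding path fibrations. The components of $Q$ are contractible, and the first projection $Q^{[m]}\to Q$ is a Kan fibration whose fibres are homotopy equivalent to products of loop spaces of $T$. Hence every $Q^{[m]}$ is a $(j-1)$-truncated Kan complex.

The map $\Map(L_I,Q)\to\Map(L_I,T)$ is a Kan fibration, and by \eqref{constant} it is surjective on components. So it is surjective in every simplicial degree, and in particular on vertices. Since $\Map(L_I,-)$ and $\Hom(L_I,-)$ preserve fibre products, (H3) gives weak equivalences
\[|\Hom(L_I,Q^{[\bullet]})|\to\Hom(L_I,T),\qquad|\Map(L_I,Q^{[\bullet]})|\to\Map(L_I,T).\]
Taking homotopy colimits over $I$ identifies $\cH(T)\to\cM(T)$, up to weak equivalence, with
\[|\cH(Q^{[\bullet]})|\to|\cM(Q^{[\bullet]})| .\]
This map is $r$-connected by the induction hypothesis and (H1).
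\end{proof}

\begin{proof}[Proof of Theorem B]
Assume that $\pi_1(Y),\dots,\pi_k(Y)$ are finite, and replace $Y$ by its $k$-th Postnikov section. By Theorem \ref{ellis}, $Y\simeq B\cG$ for a simplicial group $\cG$ which is finite in each degree. All powers $\cG^m$ are $k$-truncated Kan complexes. Consider the finite group and normal subgroups
\[\Pi=\Hom(\Delta,\cG),\qquad N_i=\ker\big(\Pi\to\Hom(\Delta_i,\cG)\big).\]
The restriction $\Map(\Delta,\cG)\to\Map(L_I,\cG)$ is a Kan fibration, and a weak equivalence by \eqref{constant}. So $\Pi\to\Hom(L_I,\cG)$ is surjective. Its kernel is $\bigcap_{i\in I}N_i$, and hence $\Pi_I\cong\Hom(L_I,\cG)$, naturally in $I$. The nerve of this group is $[m]\mapsto\Hom(L_I,\cG^m)$. Therefore
\[\hocolim_IB\Pi_I\simeq|\cH(\cG^\bullet)|\longrightarrow|\cM(\cG^\bullet)|\simeq|\cG^\bullet|\simeq Y,\]
where the arrow is $r$-connected by Lemma \ref{lem:discrete} and (H1). Composing with the map from Proposition \ref{prop:blocks}, for any $c>k$, we get an $r$-connected map $X\to Y$ from a sphere quotient of dimension greater than $k$ whose singular set has codimension at least $c$. Since $r=k+1$, it induces isomorphisms on $\pi_1,\dots,\pi_k$. Thus $Y$ is the $k$-th Postnikov section of $X$.

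Conversely, let $X=\Sph(V)/G$ have dimension greater than $k$. By \eqref{armstrong}, $\pi_1(X)$ is finite, and the universal cover of $X$ is $\Sph(V)/R(G)$. This is a finite complex whose rational homology vanishes in degrees $1,\dots,k$ by transfer \cite[Theorem III.2.4]{Bre72}. By Serre's Hurewicz theorem modulo finite groups, $\pi_2(X),\dots,\pi_k(X)$ are finite.
\end{proof}

\subsection{Permutation groups}
Let $W\neq0$ be a finite vector space over a prime field and $H\subset\mathrm{GL}(W)$. The affine group $P=W\rtimes H$ acts transitively on $W$, and primitively if $W$ is irreducible. The map $x\mapsto hx+w$ is a derangement exactly when $w$ is not in the image of $1-h$. So $D(P)$ contains all translations, and the linear parts of derangements are the elements with eigenvalue $1$. As observed in \cite{BCGR21}, this gives
\[P/D(P)\cong H/R(H).\]

\begin{proof}[Proof of Theorem C]
Given $\Gamma$, we need an irreducible linear group $H$ over a finite prime field with $H/R(H)\cong\Gamma$. Choose a prime $\ell\equiv1\pmod{|\Gamma|}$. By Proposition \ref{prop:model} there is a model $(G,\phi,V)$ of $\Gamma$ over $\F_\ell$. Passing to an irreducible subrepresentation, we still have a model. The kernel of this representation lies in $K=\ker\phi$, so we may assume that $V$ is irreducible and faithful. If $K=1$, then $H=G$ is as required.

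Otherwise choose a prime $m$ not dividing $|\Gamma|$ and an $m$-cycle $\tau$, and let
\[H=G^{(m)}\rtimes\langle\tau\rangle\subset G\wr S_m\]
act on $W=V^m$. The action is faithful. Sending $h=(g_1,\dots,g_m;\tau^v)$ to the common value $\gamma$ of the $\phi(g_i)$ defines a surjective homomorphism $\psi\colon H\to\Gamma$. Each cycle product of $h$ is mapped by $\phi$ to $\gamma$ or $\gamma^m$, and both are nontrivial if $\gamma\ne1$. By \eqref{cycle}, $R(H)\subset\ker\psi$. On the other hand, $\ker\psi$ is generated by $\tau$ and the factors of $K^m$, all of which fix nonzero vectors. Hence $H/R(H)\cong\Gamma$.

It remains to check irreducibility. The fixed space $V^K$ is a proper subrepresentation of $V$, so $V^K=0$. Let $W'\subset W$ be an $H$-invariant subspace containing a vector $x$ with $x_i\ne0$. Choose $\kappa\in K$ with $\kappa x_i\ne x_i$. Letting $\kappa$ act in the $i$-th block and subtracting $x$, we find a nonzero vector of $W'$ lying in that block. The group $G^{(m)}$ acts irreducibly on each block, and $\tau$ permutes the blocks transitively. Thus $W'=W$.
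\end{proof}

\end{document}
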